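\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\proof}{{\noindent \bf Proof. }}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\N}{{\mathbb N}}

\begin{document}
\begin{titlepage}
\title{\bf GRAPH--DIFFERENT PERMUTATIONS FOR COMPLETE GRAPHS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We answer several questions of K\"orner, Malvenuto and Simonyi about their
graph invariant $\kappa$. Their lower bound $(n+1)!/2$ for the complete graph
turns out to be too small by a superpolynomial factor. When the vertices must
appear in a fixed order, the growth is only exponential, but it is
exponentially faster than that of the Catalan numbers, which they proposed as
the answer. We also show that $\kappa$ is very far from multiplicative, and
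prove a special case of their $3^\ell$ conjecture.
\end{abstract}
\end{titlepage}

\section{Introduction}

In \cite{KMS} K\"orner, Malvenuto and Simonyi attached the following invariant
to a finite simple graph $G$ whose vertices are positive integers. Two
permutations $\pi,\sigma$ of $\N$ are {\em $G$--different} if
$\{\pi(i),\sigma(i)\}\in E(G)$ for some position $i$, and $\kappa(G)$ is the
largest size of a family of pairwise $G$--different permutations. If
$V(G)\subseteq[N]:=\{1,\dots,N\}$ and only permutations of $[N]$ are admitted,
the maximum is written $\kappa(G,N)$. Numbers outside $V(G)$ are called
{\em dummies}. All logarithms are binary.

The invariant grew out of the conjecture of \cite{KM} that the path on $n$
vertices satisfies $\kappa(P_n,n)=\binom{n}{\lfloor n/2\rfloor}$. After
improvements in \cite{KMS}, \cite{Br} and \cite{KNN}, the limit of
$\frac1n\log\kappa(P_n,n)$ is known to lie between $0.867$ and $1$, cf.\
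\cite{FK}. Along the way, \cite{KMS} raised a number of questions about
$\kappa$ itself. These are our subject. (We refer throughout to the arXiv
version of \cite{KMS}.)

The first one concerns complete graphs, for which \cite{KMS} gives
$$\frac{(n+1)!}{2}\le\kappa(K_n)\le n^n .$$
The lower bound comes from the even permutations of $[n+1]$, so it uses a
single dummy. The value of $\kappa(K_n)$ is listed in \cite{FK} as unknown for
$n\ge4$, and we know of no earlier improvement on the lower bound. We show that
every further dummy is worth a factor of order $n$.

\begin{thm}\label{thm:com}
For $1\le m\le n$,
$$2^{-\binom m2-1}\left(\frac nm\right)^m n!\;\le\;\kappa(K_n,n+m)\;\le\;
\frac{(n+m)!}{2^m\,m!}.$$
In particular, $\kappa(K_n,n+m)$ has order of magnitude $n^m\,n!$ for each
fixed $m$, and
$$\kappa(K_n)\ge n!\cdot n^{(\frac12-o(1))\log n}.$$
Moreover, $\kappa(K_n)>(n+1)!/2$ for every $n\ge6$.
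\end{thm}

The second question is about the maximum $\kappa_{id}(K_n)$ obtained when
$1,\dots,n$ must appear in increasing order in every permutation. It was
proved in \cite{KMS} that $\kappa_{id}(K_n)$ is at least the Catalan number
$C_n$, and suggested that equality holds. No upper bound beyond $n^n$ was
given. Recall that $C_n\le4^n$.

\begin{thm}\label{thm:ord}
The limit of $\kappa_{id}(K_n)^{1/n}$ exists and lies between $4.05$ and $23$.
Already $\kappa_{id}(K_5)\ge43>C_5$.
\end{thm}

The third question is whether the disjoint union $F+G$ always satisfies
$\kappa(F+G)=\kappa(F)\kappa(G)$. No counterexample was known in \cite{KMS}.

\begin{thm}\label{thm:uni}
For every $c>0$ there are graphs $F$ and $G$ with
$$\kappa(F+G)>\bigl(\kappa(F)\kappa(G)\bigr)^c .$$
\end{thm}

Multiplicativity would have implied the conjecture of \cite{KMS} that
$\kappa(G)\le3^\ell$ for every graph with $\ell$ edges. Golowich, Kim and Zhou
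\cite{GKZ} proved this for $\ell=2$ and obtained the bound $9\cdot4^{\ell-2}$
for larger $\ell$. Say that two permutations {\em reverse} the edge $\{a,b\}$
if each has $a$ in the position where the other has $b$.

\begin{thm}\label{thm:rev}
Let $G$ have $\ell$ edges. A family of pairwise $G$--different permutations,
no two of which reverse more than one edge, has at most $3^\ell$ members.
\end{thm}

This bound is attained by the construction of \cite{KMS} for $\ell$
independent edges, in which no edge is ever reversed.

We fall short of the two main conjectures. The $3^\ell$ conjecture remains
open in general, and we do not improve the bounds on $\kappa(P_n,n)$.

All these problems belong to zero--error information theory, and we borrow
from it Shannon's code for the pentagon \cite{Sh}, Lov\'asz's method of
positive semidefinite matrices \cite{Lo}, and Alon's theorem on the capacity
of a union \cite{Al}. The new ingredients are a parity argument that handles
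many dummies at once, and a recursive construction of the matrices needed for
Theorem~\ref{thm:ord}.

\section{Complete graphs and infinite permutations}

Let $V(K_n)=[n]$ and $1\le m\le n$. Split the set $[n+m]$ of positions into
non--empty intervals $T_1,\dots,T_m$ of sizes $t_1,\dots,t_m$. Call a
permutation of $[n+m]$ {\em admissible} if, for each $g\in[m]$, the dummy
$n+g$ stands in $T_g$. There are $t_1\cdots t_m\,n!$ admissible permutations.

For $Z\subseteq[m]$ put $T_Z=\bigcup_{g\in Z}T_g$, and let $I_Z(\pi)$ be the
number of pairs $i<j$ in $T_Z$ with $\pi(i)>\pi(j)$.

\begin{lem}\label{lem:par}
If two distinct admissible permutations $\pi,\sigma$ are not $K_n$--different,
then $I_Z(\pi)\not\equiv I_Z(\sigma)\pmod2$ for $Z=[m]$ or for some
$Z\subseteq[m-1]$.
\end{lem}

\proof
Let $b_g$ and $b'_g$ be the positions of $n+g$ in $\pi$ and $\sigma$,
respectively, and put $A=\{g: b_g\ne b'_g\}$. In a position where neither
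permutation has a dummy, the two must agree. Hence $\gamma=\sigma^{-1}\pi$
fixes every position except the $2|A|$ positions $b_g,b'_g$ with $g\in A$.
Since $\pi\neq\sigma$, the set $A$ is not empty.

We have $\gamma(b_g)=b'_g$. Therefore $\gamma$ maps $\{b'_g:g\in A\}$ onto
$\{b_g:g\in A\}$, and there is a permutation $\tau$ of $A$ with
$\gamma(b'_g)=b_{\tau(g)}$. Let $Z$ be the set of elements of a cycle of
$\tau$. Then $\gamma$ maps $T_Z$ onto itself, and its restriction to $T_Z$
consists of one cycle of length $2|Z|$ and fixed points. This restriction is
an odd permutation. As $\pi=\sigma\gamma$, the numbers $I_Z(\pi)$ and
$I_Z(\sigma)$ have different parity.

If some cycle of $\tau$ avoids $m$, we are done. Otherwise $\tau$ has only one
cycle. Then $\gamma$ itself is odd, and $Z=[m]$ has the required property.
\hfill$\Box$

\medskip
The lemma involves exponentially many parities, but all of them are determined
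by quadratically many.

\begin{prop}\label{prop:low}
For all positive integers $t_1,\dots,t_m$ with sum $n+m$,
$$\kappa(K_n,n+m)\ge 2^{-\binom m2-1}\,t_1\cdots t_m\,n!\,.$$
\end{prop}

\proof
An inversion involves at most two of the intervals, so
\begin{equation}\label{eq:inv}
I_Z=\sum_{g\in Z}I_{\{g\}}+\sum_{\substack{g,h\in Z\\ g<h}}
\bigl(I_{\{g,h\}}-I_{\{g\}}-I_{\{h\}}\bigr).
\end{equation}
Classify the admissible permutations by the parity of $I_{[m]}$ and by the
parities of $I_Z$ for the subsets $Z\subseteq[m-1]$ with one or two elements.
This takes
$$1+(m-1)+\binom{m-1}2=1+\binom m2$$
bits. By (\ref{eq:inv}), within a class the parity of $I_Z$ is constant for
every $Z\subseteq[m-1]$. By Lemma~\ref{lem:par}, the members of a class are
pairwise $K_n$--different. Take a largest class.
\hfill$\Box$

\medskip
For $m=1$ this is the construction of \cite{KMS}. The converse bound is a
counting version of the coloring argument of the same paper.

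\begin{prop}\label{prop:up}
$$\kappa(K_n,n+m)\le\frac{(n+m)!}{2^m\,m!}.$$
\end{prop}

\proof
Consider the sequences of length $n+m$ in which each of $1,\dots,m$ occurs
twice and each of $m+1,\dots,n$ occurs once. There are $(n+m)!/2^m$ of them. A
permutation of $[n+m]$ yields $m!$ such sequences when its dummies are
replaced by $1,\dots,m$ in all possible orders. Two permutations that yield
the same sequence agree wherever neither has a dummy, so they are not
$K_n$--different.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:com}.}
Choose the $t_g$ as equal as possible, so that
$t_g\ge\lfloor(n+m)/m\rfloor>n/m$. The two propositions then give the
displayed inequalities. For $m=\lfloor\log n\rfloor$ we get
$$\log\frac{\kappa(K_n)}{n!}\ge m\log n-m\log m-\binom m2-1
=\frac12\log^2n-O(\log n\,\log\log n).$$
For $m=2$, Proposition~\ref{prop:low} gives
$\kappa(K_n)\ge\frac14\lfloor(n+2)^2/4\rfloor\,n!$. This exceeds $(n+1)!/2$
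when $n\ge6$, because
$$\left\lfloor\frac{(n+2)^2}4\right\rfloor-2(n+1)\ge\frac{(n-5)(n+1)}4 .$$
\hfill$\Box$

\medskip
\par\noindent{\bf Remark 1.}
The upper bound in Proposition~\ref{prop:up} is at most $(n+1)^m\,n!$. Hence a
family attaining $\kappa(K_n)$ needs at least $(\frac12-o(1))\log n$ dummies.
We do not know whether $\kappa(K_n)/n!$ grows exponentially.
\hfill$\Diamond$

\section{Fixed suborders}

A permutation containing $1,\dots,n$ in increasing order is described, for our
purposes, by the positions $x=(x_1<\dots<x_n)$ of these numbers. Let $X_n$ be
the set of all increasing $n$--tuples of positive integers. We say that
$x,y\in X_n$ {\em conflict} if $x_u=y_v$ for some $u\ne v$. Then
$\kappa_{id}(K_n)$ is the largest size of a pairwise conflicting subset of
$X_n$.

\subsection{An exponential upper bound}

For a symmetric real function $M$ on pairs of elements of a set, write
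$M\succeq1$ if $M-1$ is positive semidefinite, that is, if
\begin{equation}\label{eq:psd}
\sum_{x,y}c(x)c(y)M(x,y)\ge\Bigl(\sum_xc(x)\Bigr)^2
\end{equation}
for every finitely supported real function $c$. This property is preserved
under pointwise products. Indeed,
$$MM'-1=(M-1)+(M'-1)+(M-1)(M'-1),$$
and the last term is positive semidefinite by Schur's product theorem.

Define positive numbers $w_n$ recursively. Put $w_0=1$ and, for $n\ge1$,
\begin{equation}\label{eq:w}
w_n^2=\sum_{\substack{1\le j\le n\\ j\ {\rm odd}}}W_{n,j}^2,
\qquad\mbox{where}\qquad
W_{n,j}=\sum_{\substack{n_0,\dots,n_j\ge0\\ n_0+\dots+n_j=n-j}}
w_{n_0}\cdots w_{n_j}.
\end{equation}

\begin{lem}\label{lem:ker}
For every $n\ge0$ there is a function $M_n\succeq1$ on $X_n\times X_n$ such
that $M_n(x,x)=w_n^2$ for all $x$, and $M_n(x,y)=0$ whenever $x$ and $y$
conflict.
\end{lem}

\proof
Put $M_0=1$. Let $n\ge1$ and assume that the lemma holds for smaller values.

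A set $S\subseteq[n]$ of size $j\ge1$ cuts $[n]\setminus S$ into $j+1$
possibly empty intervals $A_0,\dots,A_j$, which we call its {\em gaps}. Let
their sizes be $n_0,\dots,n_j$. Writing $x_A$ for the restriction of $x$ to
the index set $A$, put
$$M_S(x,y)=\prod_{i=0}^jM_{n_i}(x_{A_i},y_{A_i}),\qquad
w_S=\prod_{i=0}^jw_{n_i}.$$
Then $M_S\succeq1$, $M_S(x,x)=w_S^2$ and $\sum_{|S|=j}w_S=W_{n,j}$.

Let $D(x,y)$ be $1$ if $x$ and $y$ have no entry in common, and $0$ otherwise.
With $[x_S=y_S]$ denoting the indicator of the equality, define
\begin{equation}\label{eq:M}
M_n(x,y)=D(x,y)+\sum_{j\ {\rm odd}}\ \sum_{|S|=j}
\frac{W_{n,j}}{w_S}\,[x_S=y_S]\,M_S(x,y).
\end{equation}
Since $D(x,x)=0$, equation (\ref{eq:w}) gives $M_n(x,x)=w_n^2$.

Suppose next that $x_u=y_v$ with $u\ne v$. Then $D(x,y)=0$. Let $S$ be such
that $x_S=y_S$. Neither $u$ nor $v$ lies in $S$, because the entries of each
tuple are distinct. For $s\in S$ we have
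$$s<u\iff x_s<x_u\iff y_s<y_v\iff s<v .$$
So $u$ and $v$ lie in the same gap of $S$. The restrictions of $x$ and $y$ to
this gap conflict, whence $M_S(x,y)=0$. Thus every term of (\ref{eq:M})
vanishes.

It remains to verify (\ref{eq:psd}). For $|S|=j$ and $p\in X_j$, let $c_S(p)$
be the sum of $c(x)$ over all $x$ with $x_S=p$. The value $D(x,y)$ equals the
sum of $(-1)^{|P|}$ over all subsets $P$ of the set of common entries of $x$
and $y$. Consequently
\begin{equation}\label{eq:ie}
\sum_{x,y}c(x)c(y)D(x,y)=\Bigl(\sum_xc(x)\Bigr)^2+
\sum_{j=1}^n(-1)^j\sum_{p\in X_j}\Bigl(\sum_{|S|=j}c_S(p)\Bigr)^2 .
\end{equation}
The terms with even $j$ are non--negative. For odd $j$, the Cauchy--Schwarz
inequality and $M_S\succeq1$ give
\begin{align*}
\Bigl(\sum_{|S|=j}c_S(p)\Bigr)^2
&\le\sum_{|S|=j}\frac{W_{n,j}}{w_S}\,c_S(p)^2\\
&\le\sum_{|S|=j}\frac{W_{n,j}}{w_S}
\sum_{x,y:\ x_S=y_S=p}c(x)c(y)M_S(x,y).
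\end{align*}
Sum this over all odd $j$ and all $p\in X_j$. The right--hand side becomes the
quadratic form of the double sum in (\ref{eq:M}), which therefore outweighs
the negative terms of (\ref{eq:ie}). Hence $M_n\succeq1$.
\hfill$\Box$

\begin{prop}\label{prop:ordup}
For every $n\ge1$ we have $\kappa_{id}(K_n)\le w_n^2<23^n$.
\end{prop}

\proof
Apply (\ref{eq:psd}) to $M_n$ and the indicator function of a finite pairwise
conflicting set $C$. This gives $|C|\,w_n^2\ge|C|^2$, which is the first
inequality.

Put $t=0.21$ and $s_N=\sum_{n=0}^Nw_nt^n$. We show by induction that
$s_N\le1.7$. We have $s_0=1$, and (\ref{eq:w}) implies
$w_n\le\sum_{j\ {\rm odd}}W_{n,j}$ for $n\ge1$. So if $s_{N-1}\le1.7$, then
$$s_N\le1+\sum_{j\ {\rm odd}}t^j\,1.7^{\,j+1}
=1+\frac{0.6069}{0.872551}<1.7 .$$
It follows that $w_nt^n<1$ for $n\ge1$. Finally, $t^{-2}<23$.
\hfill$\Box$

\subsection{Beyond the Catalan numbers}

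Let $a(n_1,\dots,n_r)$ be the largest size of a subset of
$X_{n_1}\times\dots\times X_{n_r}$ in which any two members conflict in at
least one component. It is finite, as the proof of
Proposition~\ref{prop:ordup} applies equally to the product of the functions
$M_{n_i}$. We have $a(n)=\kappa_{id}(K_n)$. The function $a$ is symmetric in
its arguments, and taking Cartesian products shows that
\begin{equation}\label{eq:prod}
a(n_1,\dots,n_r)\ge a(n_1,\dots,n_i)\,a(n_{i+1},\dots,n_r).
\end{equation}
The first part of the next lemma is the recursion of \cite{KMS}, with the two
sides of the distinguished position kept together. The second part shows that
(\ref{eq:prod}) can be strict, since $a(2)=2$.

\begin{lem}\label{lem:rec}
For $n_1\ge1$,
$$a(n_1,n_2,\dots,n_r)\ge\sum_{u=1}^{n_1}a(u-1,\,n_1-u,\,n_2,\dots,n_r).$$
Furthermore, $a(2,2)\ge5$.
\end{lem}

\proof
Take an optimal family for each term on the right, and a number $p$ larger
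than all entries in these families. In each member, replace the first two
components $x,x'$ by the single increasing tuple $(x,\,p,\,p+x')$, where $p$
is added to every entry of $x'$. Members of the same family still conflict.
Members of different families have $p$ at different indices, so they conflict
too.

For the second claim, denote the pairs
$$(1,2),\quad(2,3),\quad(3,4),\quad(4,5),\quad(2,4)$$
by $z_0,\dots,z_4$, with indices modulo $5$. Each $z_i$ conflicts with
$z_{i+1}$. Following Shannon \cite{Sh}, take the five elements
$(z_i,z_{2i})$. Two of them conflict in the first component if their indices
$i$ differ by $\pm1$, and in the second if they differ by $\pm2$.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:ord}.}
Concatenating two families on disjoint intervals of positions gives
$a(n+n')\ge a(n)a(n')$. So the limit exists by Fekete's lemma, and it is at
most $23$ by Proposition~\ref{prop:ordup}. Lemma~\ref{lem:rec} and
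(\ref{eq:prod}) give $a(n)\ge C_n$ for all $n$, and then
$$a(5)\ge2a(4)+2a(3)+a(2,2)\ge28+10+5=43,$$
whereas $C_5=42$.

For the lower bound on the limit, put $b_0=b_1=1$, $b_2=\sqrt5$ and
$b_n=\sum_{u=1}^nb_{u-1}b_{n-u}$ for $n\ge3$. We claim that
\begin{equation}\label{eq:b}
a(n_1,\dots,n_r)\ge b_{n_1}\cdots b_{n_r}/\sqrt5 .
\end{equation}
Suppose first that all $n_i$ are at most $2$, and that exactly $j$ of them
equal $2$. Pairing these off and using (\ref{eq:prod}) yields the lower bound
$5^{\lfloor j/2\rfloor}$, which suffices. If some $n_i$ is at least $3$, apply
Lemma~\ref{lem:rec} to it and use induction on $n_1+\dots+n_r$. This proves
(\ref{eq:b}).

The series $B(t)=\sum b_nt^n$ satisfies
$$B=1+(\sqrt5-2)t^2+tB^2 .$$
If it converges at some $t>0$, this quadratic equation has a real root, and so
$4t\bigl(1+(\sqrt5-2)t^2\bigr)\le1$. This inequality fails at $t=0.2467$.
Therefore $\limsup b_n^{1/n}\ge1/0.2467>4.05$, and (\ref{eq:b}) with $r=1$
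completes the proof.
\hfill$\Box$

\medskip
\par\noindent{\bf Remark 2.}
In support of the Catalan formula it was argued in \cite{KMS} that at most
$a(i)a(n-1-i)$ members of a family can have $i+1$ in a given position. The
correct bound is $a(i,n-1-i)$, which can be larger: some pairs may conflict to
the left of that position and others to the right, in a pattern that is not a
product.
\hfill$\Diamond$

\section{Related problems}

Only the positions of the vertices of $G$ matter for $G$--difference. In this
section we therefore describe a permutation by the injective map
$x:V(G)\to\N$ that records them. Two such maps $x,y$ are $G$--different if
$x(a)=y(b)$ for some adjacent vertices $a,b$.

\subsection{Disjoint unions}

Let $\Theta(H)=\sup_k\alpha(H^k)^{1/k}$ be the Shannon capacity of $H$, where
$H^k$ is the strong power and $\alpha$ the independence number. We first bound
what can be gained from dummies. The idea of merging positions also appears in
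\cite{GKZ}.

\begin{lem}\label{lem:hash}
If $V(G)=[n]$, then
$\kappa(G)\le e^n\kappa(G,n)\le\bigl(e\,\Theta(\overline G)\bigr)^n$.
\end{lem}

\proof
Take an optimal family for $\kappa(G)$. Map each position used in it to a
uniformly random element of $[n]$, independently, and call this map $f$. For a
member $x$, the composition $f\circ x$ is injective with probability
$n!/n^n\ge e^{-n}$. An equality $x(a)=y(b)$ survives composition with $f$. So
the injective compositions are pairwise $G$--different, and in particular
distinct. This proves the first inequality. For the second, note that pairwise
$G$--different permutations of $[n]$ form an independent set in the $n$th
strong power of $\overline G$.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:uni}.}
Alon \cite{Al} proved that for every $k$ there is a graph $H$ with
$\Theta(H)\le k$ and $\Theta(\overline H)\le k$, while
$$\Theta(H+\overline H)\ge k^{(1+o(1))\frac{\log k}{8\log\log k}}$$
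as $k\to\infty$. If $H$ has $n$ vertices, the left--hand side is at most $2n$,
and hence $k=n^{o(1)}$. By Lemma~\ref{lem:hash},
$$\kappa(H)\kappa(\overline H)\le(ek)^{2n}=n^{o(n)}.$$
On the other hand, write each of the $n!$ orderings of $V(H)$ twice in
succession, first with the vertices of $H$ and then with their copies in
$\overline H$. Two distinct orderings have distinct vertices in some position,
and these are adjacent either in $H$ or in $\overline H$. Thus
$\kappa(H+\overline H)\ge n!\ge(n/e)^n$. Take $k$ large.
\hfill$\Box$

\subsection{Reversed edges and a covering problem}

The next proof uses Lov\'asz's method with negative inner products allowed, as
in Schrijver's refinement \cite{Sc}.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:rev}.}
Let $C$ be the family, and let ${\bf e}_1,{\bf e}_2,\dots$ be orthonormal
vectors. Fix an order $(a,b)$ for the ends of each edge of $G$. For $x\in C$
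put
$$v(x)=\bigotimes_{(a,b)}
\Bigl(1\oplus\bigl({\bf e}_{x(a)}-{\bf e}_{x(b)}\bigr)\Bigr).$$
Then $\langle v(x),v(y)\rangle$ is the product over the edges of
$$1+[x(a)=y(a)]+[x(b)=y(b)]-[x(a)=y(b)]-[x(b)=y(a)].$$
If one of the last two indicators equals $1$, the first two vanish by
injectivity. So the factor is $-1$ if the edge is reversed, $0$ if exactly one
of the last two indicators equals $1$, and positive otherwise.

For distinct $x,y\in C$ at least one factor is not positive, and at most one
is negative. Hence $\langle v(x),v(y)\rangle\le0$. Also
$\langle v(x),v(x)\rangle=3^\ell$. Each $v(x)$ has coordinate $1$ along the
unit vector $\bigotimes(1\oplus0)$, and therefore
$$|C|^2\le\Bigl\|\sum_{x\in C}v(x)\Bigr\|^2\le3^\ell\,|C|.$$
\hfill$\Box$

\medskip
In the line graph of a digraph, two arcs are adjacent if the head of one is
the tail of the other. It was shown in \cite{KMS} that determining the largest
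$\kappa$ among graphs with $\ell$ edges is equivalent to covering complete
graphs economically by such line graphs. We can solve the covering problem for
{\em oriented multigraphs}, that is, digraphs that may have parallel arcs but
have no loops and no directed $2$--cycles.

\begin{cor}
The least number of line graphs of oriented multigraphs that cover the edges
of $K_M$ is $\lceil\log_3M\rceil$.
\end{cor}

\proof
Suppose that the line graphs of $D_1,\dots,D_h$ form a covering. We may assume
that the $D_i$ have disjoint vertex sets in $\N$. After adding isolated arcs,
we may also assume that every vertex of $K_M$ corresponds to an arc in each
$D_i$. For a vertex of $K_M$, place the two ends of the $i$th edge of $hK_2$
at the tail and the head of its arc in $D_i$. This gives $M$ pairwise
$hK_2$--different maps, no two of which reverse an edge. So $M\le3^h$ by
Theorem~\ref{thm:rev}.

Conversely, if $M\le3^h$, label the vertices of $K_M$ by distinct ternary
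words of length $h$. In the $i$th digraph, represent a vertex with $i$th digit
$d$ by its own copy of the arc $(d,d+1)$ of the cyclic triangle on
${\mathbb Z}_3$.
\hfill$\Box$

\end{document}
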